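\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\GT}{\mathrm{G}/\mathrm{TOP}}
\newcommand{\STOP}{\mathrm{STOP}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\co}{\colon}

\title[Products of lens spaces]{The $\rho$-invariant and the topological classification\\ of products of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. We classify up to homeomorphism all products of two or more lens spaces, linear or fake, which have a common dimension and fundamental group of order $p$. The answer is a congruence between the $\rho$-invariants of the factors, and it holds in every dimension.

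In particular we solve Ulam's problem on Cartesian powers for these manifolds. For example, the $k$-th powers of $L(7;1,1,1)$ and $L(7;1,1,2)$ are homeomorphic precisely when $3$ divides $k$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix an odd prime $p$ and an integer $n\geq 2$. Put $q=2n-1$, $\zeta=e^{2\pi i/p}$ and $C=\Z/p$. By a \emph{lens space} we mean an oriented topological manifold $L=S^q/C$, where $C$ acts freely but not necessarily linearly. Thus fake lens spaces are included. The identification $\pi_1(L)=C$ is called the \emph{polarisation}. Evaluating the $\rho$-invariant of $L$ at the generator of $C$ gives a number
\[ \rho(L)\in\Q(\zeta). \]
A change of polarisation replaces $\rho(L)$ by a Galois conjugate, and every conjugate arises in this way. For a linear lens space we have, up to a sign depending only on $n$,
\begin{equation}\label{eqn:rho-linear}
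\rho\big(L(p;a_1,\dots,a_n)\big)=\prod_{i=1}^n\frac{\zeta^{a_i}+1}{\zeta^{a_i}-1}.
\end{equation}
Wall showed that for $n\geq3$ lens spaces are classified by the $\rho$-invariant and the Reidemeister torsion, and that there are infinitely many of them \cite[Chapter 14E]{Wall}.

Ulam asked whether spaces with homeomorphic Cartesian squares are homeomorphic \cite{Ulam}. Lens spaces are a standard source of counterexamples among closed manifolds. This leaves the problem of deciding exactly which lens spaces have homeomorphic squares or higher powers and, more generally, which products of lens spaces are homeomorphic. Our main theorem solves it. For $x,y\in\Q(\zeta)$ we write $x\equiv y$ if $x-y\in\Zp[\zeta]$.

\begin{thm}\label{thm:main}
Let $k\geq2$ and let $L_1,\dots,L_k$ and $L'_1,\dots,L'_k$ be lens spaces of dimension $2n-1\geq 3$ with fundamental group of odd prime order $p$. The following are equivalent.
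\begin{enumerate}
\item The products $L_1\times\dots\times L_k$ and $L'_1\times\dots\times L'_k$ are homeomorphic.
\item After reordering the $L'_i$ and changing their polarisations, there are integers $d_1,\dots,d_k$ such that
\[ \rho(L'_i)\equiv d_i\,\rho(L_i)\ \text{ for all } i \qquad\text{and}\qquad d_1\cdots d_k\equiv\pm1 \pmod p. \]
\end{enumerate}
\end{thm}

So a product forgets the Reidemeister torsion and the integral part of the $\rho$-invariant of each factor. It retains the fractional part up to a scalar, and of these scalars it retains only the product modulo $p$.

To state the consequence for powers, let $U(L)\subset(\Z/p)^\times$ be the subgroup of all residues $\pm d$ such that $\sigma\rho(L)\equiv d\rho(L)$ for some automorphism $\sigma$ of $\Q(\zeta)$.

\begin{cor}\label{cor:powers}
Let $L$ and $L'$ be lens spaces as above. Then $L^k\cong(L')^k$ for some $k\geq 1$ if and only if $\sigma\rho(L')\equiv d\rho(L)$ for some automorphism $\sigma$ and some integer $d$. In that case, for $k\geq2$,
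\[ L^k\cong (L')^k\quad\Longleftrightarrow\quad d^k\in U(L). \]
Hence the exponents $k\geq 2$ which occur are the multiples of a divisor of $(p-1)/2$.
\end{cor}

\begin{cor}\label{cor:examples}
\leavevmode
\begin{enumerate}
\item For every $k_0\geq2$ there are five-dimensional linear lens spaces $L$ and $L'$ such that $L^k\cong(L')^k$ if and only if $k_0$ divides $k$.
\item For $p=3$ and fixed $n$ and $k\geq 2$, all products of $k$ lens spaces of dimension $2n-1$ are homeomorphic.
\end{enumerate}
\end{cor}

\subsection{The outline of the proof of Theorem \ref{thm:main}}

Let $h$ denote real $K$-theory localised at $p$. A closed oriented topological $m$-manifold $M$ has a fundamental class $\Delta_M\in h_m(M)$, due to Sullivan. For a map $\Phi\co M'\to M$ of closed connected oriented $m$-manifolds we define the \emph{defect}
\begin{equation}\label{eqn:defect}
\delta(\Phi):=\Phi_*\Delta_{M'}-\deg(\Phi)\,\Delta_M\in h_m(M).
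\end{equation}
Maps of defect zero are closed under composition and products. We call a map between lens spaces, or between products of them, \emph{polarised} if it induces the identity on fundamental groups.

A congruence $\rho(L'_i)\equiv d_i\rho(L_i)$ provides a polarised map $L'_i\to L_i$ of degree $d_i$ and defect zero. The product of two such maps is usually not a homotopy equivalence. But if its degree is $1$ modulo a certain large integer $B$, then it can be altered to a homotopy equivalence without changing the defect, and surgery theory produces a homeomorphism.

This does not yet give the sharp result, since Theorem \ref{thm:main} only provides a congruence modulo $p$, while $B$ may be divisible by a high power of $p$. We close the gap with self-maps of $L_1\times L_2$ which are not products.

\begin{prop}\label{prop:A}
Let $X=L_1\times L_2$, let $B$ be a positive multiple of $2p$, and let $B'$ be the largest divisor of $B$ prime to $p$. For every integer $w\equiv1\pmod{pB'}$ there is a polarised map $\theta\co X\to X$ with $\delta(\theta)=0$ and $\deg(\theta)\equiv w\pmod B$.
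\end{prop}

With this in hand we prove

\begin{thm}\label{thm:B}
If $\rho(L'_i)\equiv d_i\rho(L_i)$ for $i=1,2$ and $d_1d_2\equiv1\pmod p$, then there is a polarised homeomorphism $L'_1\times L'_2\to L_1\times L_2$.
\end{thm}

Longer products are changed two factors at a time, through intermediate fake lens spaces. For the converse we study the action of an Adams operation on the fundamental class and obtain

\begin{thm}\label{thm:C}
In Theorem \ref{thm:main}, statement (1) implies statement (2).
\end{thm}

The case $n=p$ needs an additional argument here. It is the one case in which we cannot assume that a homeomorphism permutes the factors of the fundamental group.

\subsection{Cartesian powers of manifolds}

The first counterexample to Ulam's question, a pair of $4$-manifolds with boundary, is due to Fox \cite{Fox}. Diffeomorphisms between products with three-dimensional lens spaces as factors were constructed by Metzler \cite{Metzler}, and homotopy types of products of lens spaces were studied by Huck and Metzler \cite{HM}. Kwasik and Schultz proved that three-dimensional lens spaces with fundamental group $\Z/p$ all have diffeomorphic squares \cite{KS02}. From their work on fake spherical space forms they also obtained infinite families of non-homeomorphic manifolds with homeomorphic squares in higher dimensions \cite{KS04}.

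The closest classification result known to us is due to Fowler and Thatcher \cite{FT}. It concerns the quotients of $S^{2n-1}\times S^{2n-1}$ by free linear actions of $C\times C$, which include the products of two linear lens spaces. It assumes that $p$ is large compared with $n$, and its invariants are the first $k$-invariant and characteristic classes.

Theorem \ref{thm:main} imposes no relation between $p$ and $n$, and it allows non-linear actions and any number of factors. The main new phenomenon, Proposition \ref{prop:A}, matters when $n$ is large compared with $p$. For instance, when $p=3$ a polarised homotopy type contains $3^{\lfloor (n-1)/2\rfloor}$ normal bordism classes of lens spaces, and Corollary \ref{cor:examples} says that squaring erases even this distinction.

The idea of trading degrees between two factors comes from the non-cancellation results of Hilton--Roitberg \cite{HR} and Zabrodsky \cite{Zabrodsky} in homotopy theory. Lemma \ref{lem:shear} is a version of it which keeps track of fundamental classes.

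\begin{rem}
All our results concern homeomorphisms. We do not treat the smooth classification, factors of unequal dimensions, or fundamental groups of even or composite order.
\end{rem}

Section \ref{sec:rho} collects the results we quote and relates the $\rho$-invariant to the fundamental class. Proposition \ref{prop:A} is proved in Section \ref{sec:self-maps}, Theorem \ref{thm:B} in Section \ref{sec:surgery} and Theorem \ref{thm:C} in Section \ref{sec:necessity}. Section \ref{sec:completion} finishes the proof of Theorem \ref{thm:main} and derives the corollaries.

\section{The $\rho$-invariant and the fundamental class}\label{sec:rho}

The aim of this section is Proposition \ref{prop:dictionary}, which translates congruences between $\rho$-invariants into statements about maps of lens spaces.

\subsection{Lens spaces}\label{subsec:lens}

We use the following standard facts; see \cite[Chapter 14E]{Wall} and \cite[Section 12]{Milnor}. Every lens space admits a polarised homotopy equivalence of degree one to a linear lens space. The image $c(L)\in H_q(BC)\cong\Z/p$ of the orientation class is non-zero, and every non-zero value occurs for a linear lens space. Changing the polarisation by $a\in(\Z/p)^\times$ multiplies $c(L)$ by $a^{\pm n}$. Every homomorphism $C\to C$ is induced by a map $L'\to L$. The degrees of the polarised maps $L'\to L$ are exactly the integers $d$ with $c(L')=d\,c(L)$. In particular they are prime to $p$.

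Let $R=\Zp[\chi]/(\chi^p-1)$ be the localised complex representation ring of $C$, let $I$ be its augmentation ideal, and let $\reg=1+\chi+\dots+\chi^{p-1}$. Associating flat bundles to representations gives
\begin{equation}\label{eqn:K-lens}
K^0(L)_{(p)}=R/I^n;
\end{equation}
see \cite[Section 2.7]{Atiyah}. As $p$ is odd, $h^0(L)$ is the subring $A\subset R/I^n$ of self-conjugate elements. We identify $h^0(L)$ with $A$ for every $L$. An element of $A$ is a unit if its augmentation is a unit.

\subsection{The Sullivan orientation}\label{subsec:sullivan}

Sullivan's orientation of topological bundles gives a multiplicative transformation of homology theories
\[ \Delta\co\Omega_*^{\STOP}(Y)\to h_*(Y),\qquad [f\co M\to Y]\mapsto f_*\Delta_M. \]
We write cap products as juxtaposition. The following properties hold for a closed connected oriented $m$-manifold $M$; see \cite[Chapter 6]{Sullivan} and \cite[Chapters 4 and 5]{MM}, or \cite[Chapters 16 and 18]{Ranicki} for the formulation in $L$-theory.
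\begin{enumerate}
\item[(S1)] The map $h^0(M)\to h_m(M)$, $u\mapsto u\Delta_M$, is an isomorphism. We call the augmentation of $u$ the \emph{degree} of $u\Delta_M$. For a map $f\co N\to M$ of $m$-manifolds the degree of $f_*\Delta_N$ is $\deg(f)$.
\item[(S2)] We have $h_*(\mathrm{pt})=\Zp[\beta^{\pm1}]$ with $|\beta|=4$, and $\Delta[N]=\sign(N)\beta^i$ if $N$ has dimension $4i$.
\item[(S3)] Sending a degree one normal map $f\co N\to M$ to $f_*\Delta_N$ induces a bijection from $[M,\GT]_{(p)}$ to the set of elements of degree one in $h_m(M)$.
\item[(S4)] If $\pi\co E\to M$ is the finite covering associated to a $\pi_1(M)$-set $S$, then $\pi_*\Delta_E=[S]\Delta_M$, where $[S]\in h^0(M)$ is the flat bundle of the permutation representation.
\end{enumerate}
Property (S3) expresses Sullivan's equivalence $\GT[\frac12]\simeq BSO[\frac12]$. For (S4), the bordism fundamental class of $E$ is the transfer of that of $M$. The transfer followed by $\pi_*$ is multiplication by a class in the stable cohomotopy group $\pi^0(M)$, and the image of this class in $K$-theory is $[S]$; see \cite{KP}.

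If $\Phi$ is a polarised map and $u$ comes from a virtual representation of the fundamental group, then $\Phi^*u=u$, and so
\begin{equation}\label{eqn:linear}
\Phi_*(uz)=u\,\Phi_*(z)
\end{equation}
for every homology class $z$.

The reduced Atiyah--Hirzebruch spectral sequences for $h_*(BC)$ and $\Omega_*^{\SO}(BC)_{(p)}$ are concentrated in odd total degrees, so they collapse.

\begin{lem}\label{lem:kernel}
The kernel of $h_q(L)\to h_q(BC)$ is $\Zp\cdot\reg\,\Delta_L$.
\end{lem}

\begin{proof}
By (S4) the class $\reg\,\Delta_L$ comes from the universal covering. It lies in the kernel because $h_q(\mathrm{pt})=0$, and its degree is $p$. Let $z$ be any element of the kernel. As $c(L)\neq0$ and the spectral sequence for $BC$ collapses, the degree of $z$ is divisible by $p$. So we may assume that it is zero, which means that $z$ has filtration less than $q$. In these filtrations $L\to BC$ is an isomorphism on $E^2$-terms. A non-zero $z$ would therefore have non-zero image.
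\end{proof}

\subsection{The $\rho$-invariant modulo integers}

Let $M$ be a closed oriented topological manifold of odd dimension with a map to $BC$. Some multiple $rM$ bounds a manifold $Z$ over $BC$, and $\rho(M)$ is $1/r$ times the value of the $C$-signature of the covering of $Z$ at the generator of $C$; see \cite[Chapter 14B]{Wall} or \cite[Section 2]{CM}. If $M$ itself bounds then $\rho(M)\in\Z[\zeta]$. Thus we have a homomorphism
\[ \bar\rho\co\Omega^{\STOP}_q(BC)_{(p)}\to\Q(\zeta)/\Zp[\zeta]. \]
By multiplicativity of the equivariant signature, $\rho(M\times N)=\rho(M)\sign(N)$ for closed $N$ of even dimension.

The next lemma is a form of the relation between $\rho$-invariants and normal invariants found by Sullivan and Wall. We include a proof because we need it for maps of arbitrary degree. The proof uses bordism of $BC\times\GT$, as do \cite[Chapter 13B]{Wall} and \cite[Sections 7 and 8]{CM}.

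\begin{lem}\label{lem:rho-delta}
Let $z\in\Omega^{\STOP}_q(BC)_{(p)}$ be a linear combination of lens spaces. Then $\bar\rho(z)=0$ if and only if $\Delta(z)=0$.
\end{lem}

\begin{proof}
Let $P_j=L(p;1,\dots,1)$ have dimension $2j-1$, where $j\geq1$. The collapse of the spectral sequence shows that the $P_j$ generate the odd part of $\Omega^{\SO}_*(BC)_{(p)}$ as a module over $(\Omega^{\SO}_*)_{(p)}$, and that $p[P_j]$ lies in the submodule generated by the $P_i$ with $i<j$; compare \cite{CF}.

We first show that
\begin{equation}\label{eqn:expansion}
z=\sum_{j\leq n}[P_j]\times N_j\qquad\text{with } N_j\in(\Omega^{\STOP}_{2(n-j)})_{(p)}.
\end{equation}
It is enough to treat $z=[L]$. Choose a polarised homotopy equivalence $L\to L_0$ of degree one with $L_0$ linear. Its normal invariant makes $L_0$ into a smooth manifold over $BC\times\GT$. The $p$-local homology of $\GT$ is free and lies in degrees divisible by four. Hence $\Omega^{\SO}_*(\GT)_{(p)}$ is a free module on generators of even degree, and the K\"unneth map for $BC\times\GT$ is an isomorphism. So the class of $L_0$ is a linear combination of products of a $P_j$ with a manifold over $\GT$. By topological transversality, passing to the domain of the associated normal map is a homomorphism
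\[ \Omega^{\SO}_q(BC\times\GT)\to\Omega^{\STOP}_q(BC). \]
Applying it gives \eqref{eqn:expansion}.

Both $\bar\rho(z)$ and $\Delta(z)$ depend only on the numbers $s_j=\sign(N_j)\in\Zp$, which vanish unless $n-j$ is even. Replace $N_j$ by $s_j$ times a power of $\mathbb{C}P^2$ and use the relations for $p[P_j]$, working downwards in $j$. In this way we arrange that $s_j\in\{0,\dots,p-1\}$ for all $j$, without changing either invariant.

If all $s_j$ vanish then so do both invariants. Otherwise let $J$ be the largest index with $s_J\neq0$. Then $\Delta(z)$ has a non-zero leading term in filtration $2J-1$. By \eqref{eqn:rho-linear}, $\rho(P_j)$ has valuation $-j$ at the prime $(1-\zeta)$, so $\sum s_j\rho(P_j)$ has valuation $-J<0$. Thus neither invariant vanishes.
\end{proof}

Fix a positive integer which is a primitive root modulo $p$, and let $\psi$ be the corresponding stable multiplicative Adams operation on $h$. Define $\kappa(M)\in h^0(M)$ by
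\[ \psi(\Delta_M)=\kappa(M)\Delta_M. \]
This class has augmentation one, does not depend on the orientation, and is preserved by homeomorphisms. It satisfies $\kappa(M\times N)=\kappa(M)\times\kappa(N)$.

\begin{prop}\label{prop:dictionary}
Let $L$ and $L'$ be lens spaces.
\begin{enumerate}
\item Suppose that $\rho(L')\equiv d\rho(L)$ for an integer $d$. Then $c(L')=d\,c(L)$, and there is a polarised map $L'\to L$ of degree $d$ and defect zero.
\item Such an integer $d$ exists if and only if $\kappa(L')=\kappa(L)$ in $A$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f\co L'\to L$ be polarised and write $f_*\Delta_{L'}=u\Delta_L$. Then $u\in A$ is a unit. By Lemmas \ref{lem:kernel} and \ref{lem:rho-delta} we have, for $d\in\Zp$,
\begin{equation}\label{eqn:dictionary}
\rho(L')\equiv d\rho(L)\quad\Longleftrightarrow\quad u=d+t\cdot\reg\ \text{ for some } t\in\Zp.
\end{equation}

(1) Taking augmentations gives $\deg(f)=d+tp$, whence $c(L')=d\,c(L)$. We can therefore choose $f$ of degree $d$. For this choice $t=0$, so $\delta(f)=0$.

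(2) Applying $\psi$ to $f_*\Delta_{L'}=u\Delta_L$ and using \eqref{eqn:linear} gives $\kappa(L')u=\psi(u)\kappa(L)$. So $\kappa(L')=\kappa(L)$ if and only if $\psi(u)=u$. On $R$ the operation $\psi$ permutes the non-trivial characters cyclically. Its order $p-1$ is invertible, so the invariants of $R/I^n$ are the image of the invariants of $R$. They are therefore spanned by $1$ and $\reg$. Now apply \eqref{eqn:dictionary}. The coefficient $d\in\Zp$ can be replaced by an integer because $\bar\rho(L)$ has finite order.
\end{proof}

\begin{lem}\label{lem:realise}
For every lens space $L$ and every integer $d$ prime to $p$ there is a lens space $L^\sharp$ with $\rho(L^\sharp)\equiv d\rho(L)$.
\end{lem}

\begin{proof}
Choose a linear lens space $L_0$ with $c(L_0)=d\,c(L)$ and a polarised map $f\co L_0\to L$ of degree $d$. It is a $p$-local homology equivalence, so there is $z\in h_q(L_0)$ with $f_*z=d\Delta_L$. The degree of $z$ is one.

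If $n=2$ then $h_3(L_0)=\Zp$, so $z=\Delta_{L_0}$ and we take $L^\sharp=L_0$. If $n\geq3$ then by (S3) the class $z$ is represented by a degree one normal map, as $[L_0,\GT]$ is finite. The odd-dimensional simple surgery obstruction groups of a group of odd order vanish \cite{Bak75}. So we may take this normal map to be a homotopy equivalence $L^\sharp\to L_0$, and $L^\sharp$ is a lens space by the generalised Poincar\'e conjecture. In both cases $\Delta[L^\sharp]=d\,\Delta[L]$ in $h_q(BC)$, and Lemma \ref{lem:rho-delta} applies.
\end{proof}

\section{Self-maps of a product}\label{sec:self-maps}

In this section we prove Proposition \ref{prop:A}. Let $X=L_1\times L_2$ and $\Gamma=\pi_1(X)=C\times C$. The rational cohomology of $X$ lies in degrees $0$, $q$ and $2q$, and only the first of these is divisible by four. By (S1), the elements of degree zero in $h_{2q}(X)$ therefore form a finite $p$-group. We denote it by $T$. The defect of any map into $X$ lies in $T$.

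\begin{lem}\label{lem:pinch}
Let $H$ be a proper subgroup of $\Gamma$ and let $t\geq0$ be an even integer. There is a polarised map $\theta\co X\to X$ with
\[ \theta_*\Delta_X=\big(1+t[\Gamma/H]\big)\Delta_X. \]
\end{lem}

\begin{proof}
A product of polarised homotopy equivalences from $X$ to a product $X_0$ of linear lens spaces carries $\Delta_X$ to $u\Delta_{X_0}$, where $u$ comes from a virtual representation of $\Gamma$ by \eqref{eqn:K-lens}. By \eqref{eqn:linear}, a map with the required property for $X_0$ is conjugate to one for $X$. So we assume that $L_1$ and $L_2$ are linear, and we give them their round metrics.

\smallskip\noindent\textbf{Subgroups of order $p$.}
After exchanging the factors if necessary, $H=\{(ag,g)\mid g\in C\}$ for some $a\in\Z/p$. Choose a smooth map $\gamma\co L_2\to L_1$ inducing multiplication by $a$. Let $E\to L_2$ be the bundle whose fibre over $y$ is the universal covering of $L_1$ based at $\gamma(y)$. The natural map $E\to X$ is a $p$-fold covering to which the graph of $\gamma$ lifts. So it is the covering associated to $\Gamma/H$.

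Let $\epsilon>0$ be less than the injectivity radius of $L_1$, and let $\lambda\co[0,\epsilon]\to[-t\pi,\epsilon]$ be the increasing affine bijection. For a unit tangent vector $v$ at $\gamma(y)$ and $0\leq r\leq\epsilon$ put
\[ \theta\big(\exp_{\gamma(y)}(rv),\,y\big)=\big(\exp_{\gamma(y)}(\lambda(r)v),\,y\big). \]
Outside this tube around the graph of $\gamma$ let $\theta$ be the identity. For $j\in\Z$ the point $\exp_{\gamma(y)}(j\pi v)$ does not depend on $v$, so $\theta$ is well defined and continuous. It is polarised because the graph has codimension $q\geq3$.

Consider the $t$ hypersurfaces given by $\lambda(r)=0,-\pi,\dots,-(t-1)\pi$. Each is a sphere bundle over $L_2$ on whose fibres $\theta$ is constant. We may therefore cut $X$ along them and cap off the pieces with disc bundles, without changing the bordism class of $\theta$. On the outermost piece we obtain a map homotopic to the identity of $X$. Each of the other $t$ pieces corresponds to an interval of length $\pi$, so it sweeps out every fibre of $E$ once in polar coordinates. Up to homotopy it maps to $X$ by a homeomorphism onto $E$ followed by the covering. This homeomorphism preserves orientation, since the Jacobian of polar coordinates is $\sin^{q-1}\lambda$ and $q-1$ is even. Hence
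\[ [\theta]=[\id_X]+t\,[E\to X]\in\Omega^{\STOP}_{2q}(X), \]
and the formula follows from (S4).

\smallskip\noindent\textbf{The trivial subgroup.}
Let $\alpha\in\pi^0(L_2)=[L_2,\Omega^qQS^q]$ be the transfer class of the universal covering, where $Q=\Omega^\infty\Sigma^\infty$. Its image in $h^0(L_2)$ is $\reg$. As $q$ is odd, the homotopy fibre $F$ of $S^q\to QS^q$ is $(2q-2)$-connected with $\pi_{2q-1}(F)=\Z/2$; see \cite{James}. So we have an exact sequence of abelian groups
\[ [L_2,\Omega^qS^q]\to\pi^0(L_2)\to[L_2,\Omega^{q-1}F]=H^q(L_2;\Z/2). \]
Since $t$ is even, $t\alpha$ is represented by a family of based maps $a_y\co S^q\to S^q$ with $y\in L_2$. Let $\pi\co S^q\to L_1$ be the universal covering and let $\theta_y$ be the composite
\[ L_1\xrightarrow{\ \text{pinch}\ }L_1\vee S^q\xrightarrow{\ (\id,\ \pi\circ a_y)\ }L_1. \]
The map $\theta(x,y)=(\theta_y(x),y)$ is polarised. The pinch map sends $\Delta_{L_1}$ to $\Delta_{L_1}+\Delta_{S^q}$. The self-map $(x,y)\mapsto(a_y(x),y)$ of $S^q\times L_2$ covers the identity of $L_2$, and on $S^q\wedge(L_2)_+$ it induces cap product with $t\alpha$. It thus sends $\Delta_{S^q}\times\Delta_{L_2}$ to $\Delta_{S^q}\times t\,\reg\,\Delta_{L_2}$. By (S4),
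\[ \theta_*\Delta_X=\Delta_X+t\,(\reg\,\Delta_{L_1})\times(\reg\,\Delta_{L_2})=\big(1+t[\Gamma]\big)\Delta_X. \qedhere \]
\end{proof}

We now combine these maps. The underlying algebraic fact is the classical Brauer relation $\sum_{|H|=p}[\Gamma/H]=p+[\Gamma]$, which we use in a multiplicative form.

\begin{proof}[Proof of Proposition \ref{prop:A}]
Choose $N$ so that $p^N$ annihilates $T$ and $B$ divides $p^NB'$. We may assume that $w=1+tp$ with $t$ a positive multiple of $B'$. Since $w^p\equiv1\pmod{p^2}$, there is a positive multiple $t'$ of $B'$ with
\begin{equation}\label{eqn:tprime}
(1+t'p^2)\,w^p\equiv1\pmod{p^{N+2}}.
\end{equation}
Both $t$ and $t'$ are even. Apply Lemma \ref{lem:pinch} to the $p+1$ subgroups of order $p$ with the integer $t$, and to the trivial subgroup with $t'$. Let $\theta$ be the composite of the resulting maps. By \eqref{eqn:linear} we have $\theta_*\Delta_X=\omega\Delta_X$, where
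\[ \omega=\big(1+t'[\Gamma]\big)\prod_{|H|=p}\big(1+t[\Gamma/H]\big). \]

A non-trivial element of $\Gamma$ lies in exactly one subgroup of order $p$, so the character of $\omega$ takes the value $w$ there. Its value at the identity is
\[ D=(1+t'p^2)\,w^{p+1}=\deg(\theta). \]
Therefore $\omega=w+e[\Gamma]$ with $e=(D-w)/p^2$. By \eqref{eqn:tprime}, $e$ is divisible by $p^N$. As $([\Gamma]-p^2)\Delta_X$ lies in $T$, we get
\[ \delta(\theta)=(\omega-D)\Delta_X=e\,\big([\Gamma]-p^2\big)\Delta_X=0. \]
Finally $D\equiv w\pmod{p^N}$ and $D\equiv1\equiv w\pmod{B'}$, so $D\equiv w\pmod B$.
\end{proof}

\section{Surgery on a product of two lens spaces}\label{sec:surgery}

In this section we prove Theorem \ref{thm:B}. Keep $X$, $\Gamma$ and $T$ as above and let $X'=L'_1\times L'_2$. The \emph{degree matrix} of a map $\Phi\co X'\to X$ has as its $(i,j)$ entry the degree of
\[ L'_j\to X'\xrightarrow{\ \Phi\ }X\to L_i. \]
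The rational cohomology rings are exterior algebras on classes of degree $q$, so the determinant of this matrix is $\deg(\Phi)$. The same definition and remark apply to any number of factors.

\begin{lem}\label{lem:action}
For a lens space $L$ there is a map $\mu\co L\times S^q\to L$ which is the identity on $L\times\{*\}$ and has positive degree on $\{*\}\times S^q$.
\end{lem}

\begin{proof}
Evaluation at a point gives an exact sequence
\[ \pi_q(\mathrm{Map}(L,L),\id)\to\pi_q(L)\to\pi_{q-1}(\mathrm{Map}_*(L,L),\id). \]
The space $L$ is simple. By obstruction theory the last group has a finite filtration whose quotients are subquotients of $H^i(L;\pi_{q-1+i}(L))$ with $i\geq1$. For $i=1$ this group is $H^1(L;\Z)=0$. For $i>1$ it is finite, since $q$ is odd. So a positive multiple of the generator of $\pi_q(L)=\Z$ lifts to the first group. The adjoint of a lift is the required map.
\end{proof}

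\begin{lem}\label{lem:shear}
There is a positive multiple $B$ of $2p$, depending only on $X$, with the following property. Let $\Phi\co X'\to X$ be polarised. Then every integer matrix congruent modulo $B$ to the degree matrix of $\Phi$ is the degree matrix of a polarised map with the same defect as $\Phi$.
\end{lem}

\begin{proof}
Let $\mu_i\co X\times S^q\to X$ be the map which acts on the $i$-th coordinate as in Lemma \ref{lem:action}, with degree $b_i>0$ on the sphere. Let $c_j\co X'\to S^q$ be the projection to $L'_j$ followed by a collapse map of degree one. Let $m_s$ be a based self-map of $S^q$ of degree $s$. Define
\[ \Phi_s\co X'\xrightarrow{\ (\Phi,c_j)\ }X\times S^q\xrightarrow{\ \id\times m_s\ }X\times S^q\xrightarrow{\ \mu_i\ }X. \]
This map is polarised and $\Phi_0\simeq\Phi$. Its degree matrix is obtained from that of $\Phi$ by adding $sb_i$ to the $(i,j)$ entry.

On $h_*(X\times S^q)=h_*(X)\oplus h_{*-q}(X)$ the map $\id\times m_s$ acts as $1\oplus s$. Hence $(\Phi_s)_*\Delta_{X'}$ is an affine function of $s$, and so is its degree. It follows that
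\[ \delta(\Phi_s)=\delta(\Phi)+s\,\big(\delta(\Phi_1)-\delta(\Phi)\big). \]
The bracket lies in $T$, so the defect is unchanged when $|T|$ divides $s$. We take $B=2p\,b_1b_2|T|$ and alter the four entries in turn.
\end{proof}

\begin{lem}\label{lem:surgery}
A polarised map $\Phi\co X'\to X$ of degree one and defect zero is homotopic to a homeomorphism.
\end{lem}

\begin{proof}
The lift of $\Phi$ to the universal coverings $S^q\times S^q$ has the same degree matrix as $\Phi$. This matrix is invertible over $\Z$, so the lift is an isomorphism on cohomology. Thus $\Phi$ is a homotopy equivalence.

The group $\mathrm{Wh}(\Gamma)$ is torsion free, because its torsion subgroup $SK_1(\Z[C\times C])$ vanishes \cite{Oliver}, and its involution is trivial \cite{Bak77}. As $X$ and $X'$ are closed oriented manifolds of even dimension, duality gives $\tau(\Phi)=-\overline{\tau(\Phi)}$. So $\Phi$ is simple.

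Next consider the normal invariant $\eta(\Phi)$ in the finite group $[X,\GT]$. Its $p$-primary part vanishes by (S3), because $\Phi_*\Delta_{X'}=\Delta_X$. With $p$ inverted, $X$ has the cohomology of $S^q\times S^q$. Moreover $\pi_q(\GT)=0$ and $\pi_{2q}(\GT)=\Z/2$. Hence $\eta(\Phi)$ is pulled back from $\pi_{2q}(\GT)$ along the collapse map $X\to S^{2q}$. The non-zero element of this group gives a surgery problem of Kervaire invariant one, while $\Phi$ is a homotopy equivalence. So $\eta(\Phi)=0$.

Finally $2q\geq6$ and $L^s_{2q+1}(\Z\Gamma)=0$ by \cite{Bak75}. The topological surgery exact sequence \cite{Wall, KSieb} shows that $\Phi$ represents the base point of the simple structure set of $X$. By the $s$-cobordism theorem it is homotopic to a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take $B$ from Lemma \ref{lem:shear} and let $B'$ be its largest divisor prime to $p$. The hypothesis on $d_i$ depends only on its residue modulo a power of $p$. So we may assume that $d_1\equiv d_2\equiv1\pmod{B'}$. Proposition \ref{prop:dictionary} gives polarised maps $f_i\co L'_i\to L_i$ of degree $d_i$ and defect zero.

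Now $d_1d_2\equiv1\pmod{pB'}$, so $d_1d_2$ has an inverse $w$ modulo $B$, and $w\equiv1\pmod{pB'}$. Let $\theta$ be the map given by Proposition \ref{prop:A}. Then $\theta\circ(f_1\times f_2)$ is polarised, has defect zero, and has a degree matrix of determinant $1$ modulo $B$. Since $SL_2(\Z)\to SL_2(\Z/B)$ is onto, Lemma \ref{lem:shear} gives a polarised map $X'\to X$ of degree one and defect zero. Lemma \ref{lem:surgery} completes the proof.
\end{proof}

\section{Homeomorphisms of products}\label{sec:necessity}

In this section we prove Theorem \ref{thm:C}. We need two lemmas which limit the ways in which a homeomorphism can mix the factors.

\begin{lem}\label{lem:axial}
Suppose that there is a map of lens spaces $\mu\co L_1\times L_2\to L$ which is non-trivial on the fundamental group of each factor. Then $n=p$.
\end{lem}

\begin{proof}
We may assume that the three lens spaces are linear, with universal coverings $S(V_1)$, $S(V_2)$ and $S(V)$. A generator $x\in H^2(L;\F_p)$ is a Bockstein, so $\mu^*x=x_1+x_2$ for generators $x_i\in H^2(L_i;\F_p)$. From $x^n=0$ we see that $p$ divides $\binom ni$ for $0<i<n$. Hence $n=p^s$ with $s\geq1$.

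Lift $\mu$ to a map $S(V_1)\times S(V_2)\to S(V)$ and divide by the first copy of $C$. This gives a fibrewise map over $L_1$ from the trivial bundle $L_1\times S(V_2)$ to the sphere bundle of $\xi=S(V_1)\times_CV$. Its degree on the fibres is the degree of $\mu|_{L_2}$, which is prime to $p$. So the Thom class of $\xi$ in complex $K$-theory pulls back to $u$ times the Thom class of the trivial bundle, where $u\in R/I^n$ is a unit.

We apply the Adams operation $\psi^{p+1}$. It is the identity on $R/I^n$, and it multiplies the Thom class of the trivial bundle by $(1+p)^n$. The bundle $\xi$ is a sum of $n$ line bundles given by non-trivial characters $\chi^a$. Each contributes a factor $1+\chi^a+\dots+\chi^{pa}=1+\reg$. Cancelling $u$, we find that in $R/I^n$
\[ 0=(1+\reg)^n-(1+p)^n=\frac{(1+p)^n-1}{p}\,(\reg-p). \]
The integer coefficient on the right has $p$-adic valuation $s$. Under $\chi\mapsto\zeta$ the element $\reg-p$ maps to $-p$, and $I^n$ maps to the ideal $(1-\zeta)^n$. Therefore $(s+1)(p-1)\geq n=p^s$. For $s\geq2$ this fails, as then $p^s\geq1+s(p-1)+(p-1)^2$. So $s=1$.
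\end{proof}

\begin{lem}\label{lem:independence}
Let $W$ be an elementary abelian $p$-group. For each subgroup $D$ of order $p$ let $v_D\in\F_p[D]$ have augmentation one and be invariant under $\chi\mapsto\chi^{-1}$. If $\prod_Dv_D=1$ in $\F_p[W]$, then $v_D=1$ for all $D$.
\end{lem}

\begin{proof}
Fix $D_0$ and choose a homomorphism $g\co W\to\F_p$ which is injective on $D_0$. The formula $\partial\chi=g(\chi)\chi$, for $\chi\in W$, defines a derivation of $\F_p[W]$. The $v_D$ are units, and
\[ \sum_D v_D^{-1}\partial v_D=0. \]
The term indexed by $D$ lies in $\F_p[D]$, and distinct subgroups of order $p$ meet only in the identity. So every term is a scalar. Thus $v_{D_0}$ is an eigenvector of $\partial$ on $\F_p[D_0]$, and hence a multiple of a single group element. The two assumptions on $v_{D_0}$ now force $v_{D_0}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $X=\prod L_i$ and $X'=\prod L'_i$, and let $\Phi\co X'\to X$ be a homeomorphism. Then
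\begin{equation}\label{eqn:kappa}
\Phi^*\big(\kappa(L_1)\times\dots\times\kappa(L_k)\big)=\kappa(L'_1)\times\dots\times\kappa(L'_k).
\end{equation}
Let $\varphi\in GL_k(\F_p)$ be the induced map on fundamental groups.

\smallskip\noindent\textbf{The matrix $\varphi$ is monomial.}
After reordering and repolarising the $L'_i$ we may assume that $\Phi$ is polarised. Each $\kappa(L_j)$ comes from a virtual representation of dimension one. So restricting \eqref{eqn:kappa} to the factor $L'_i$ gives $\kappa(L_i)=\kappa(L'_i)$. By Proposition \ref{prop:dictionary} there are integers $d_i$ with $\rho(L'_i)\equiv d_i\rho(L_i)$, and $d_i$ is congruent modulo $p$ to the $i$-th diagonal entry of the degree matrix of $\Phi$. The other entries are degrees of maps which lift to $S^q$, so they are divisible by $p$. Hence $d_1\cdots d_k\equiv\deg(\Phi)=\pm1\pmod p$.

\smallskip\noindent\textbf{The matrix $\varphi$ is not monomial.}
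Some row of $\varphi$ has two non-zero entries, so $n=p$ by Lemma \ref{lem:axial}. The map $\chi\mapsto\zeta$ identifies $I$ with the ideal $(1-\zeta)$, which shows that $I^p=pI$. Thus $K^0(L)/p=R/p$, and an element of $A$ of augmentation one is determined by its image in $R/p$.

Let $W$ be the character group of $\pi_1(X')$. For $p$ odd, complex $K$-theory with coefficients in $\F_p$ has a K\"unneth isomorphism \cite{AT}, and $K^0(L)/p$ injects into $K^0(L;\F_p)$. So the map
\[ \F_p[W]=(R/p)^{\otimes k}\to K^0(X';\F_p) \]
is injective. We may therefore read \eqref{eqn:kappa} as an equation in $\F_p[W]$.

Let $D'_j\subset W$ consist of the characters pulled back from $L'_j$, and let $D_i\subset W$ consist of those pulled back from $L_i$ through $\Phi$. The $D_i$ are distinct subgroups of order $p$, and so are the $D'_j$. Apply Lemma \ref{lem:independence} to the quotient of the two sides of \eqref{eqn:kappa}. If $D_i=D'_j$, we find that $\kappa(L_i)=\kappa(L'_j)$ after repolarising $L'_j$. Every factor on either side which is not matched in this way has $\kappa=1$. We pair the unmatched factors arbitrarily and reorder. Proposition \ref{prop:dictionary} again gives integers $d_i$ with $\rho(L'_i)\equiv d_i\rho(L_i)$.

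As $\varphi$ is not monomial, some $L'_j$ was unmatched. The equation $\kappa(L'_j)=1$ holds for every polarisation of $L'_j$, so an integer $d_j$ exists for each of them. Changing the polarisation by $a$ multiplies $c(L'_j)$, and hence the residue of $d_j$ modulo $p$, by $a^{\pm p}=a^{\pm1}$. A suitable choice of $a$ gives $d_1\cdots d_k\equiv1\pmod p$.
\end{proof}

\section{Completion of the proof of Theorem \ref{thm:main}}\label{sec:completion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:C} it remains to show that (2) implies (1). Reversing the orientation of $L'_1$ changes the sign of its $\rho$-invariant, so we may assume that $d_1\cdots d_k\equiv1\pmod p$. We use induction on $k$, the case $k=2$ being Theorem \ref{thm:B}.

Let $k\geq3$. By Lemma \ref{lem:realise} there is a lens space $L^\sharp$ with $\rho(L^\sharp)\equiv d_1\rho(L'_2)$. If $e$ is an inverse of $d_1$ modulo a sufficiently high power of $p$, then $\rho(L'_2)\equiv e\rho(L^\sharp)$. Theorem \ref{thm:B} gives
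\[ L'_1\times L'_2\cong L_1\times L^\sharp. \]
We also have $\rho(L^\sharp)\equiv d_1d_2\,\rho(L_2)$. The inductive hypothesis therefore gives
\[ L^\sharp\times L'_3\times\dots\times L'_k\cong L_2\times L_3\times\dots\times L_k. \]
Together these homeomorphisms prove (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:powers}]
If $L^k\cong(L')^k$ for some $k\geq1$, then this also holds for some $k\geq2$, and Theorem \ref{thm:main} provides $\sigma$ and $d$. Conversely, suppose that $\sigma\rho(L')\equiv d\rho(L)$. As $\sigma$ varies, the residues $\pm d$ which occur in such congruences form the coset $d\,U(L)$. By Theorem \ref{thm:main}, for $k\geq2$ the $k$-th powers are homeomorphic exactly when some product of $k$ elements of this coset is $\pm1$. This says that $d^k\in U(L)$. The order of $(\Z/p)^\times/U(L)$ divides $(p-1)/2$ because $-1\in U(L)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
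(1) Let $n=3$ and $p\geq5$. For $a=(a_1,a_2,a_3)$ write $L(a)=L(p;a_1,a_2,a_3)$ and $s(a)=a_1^2+a_2^2+a_3^2\in\F_p$. We have $\Zp[\zeta]/(1-\zeta)^3=\F_p[y]/(y^3)$ with $\zeta=1+y+y^2/2$. In this ring \eqref{eqn:rho-linear} gives
\[ \frac{\rho(L(b))}{\rho(L(a))}=\frac{a_1a_2a_3}{b_1b_2b_3}\Big(1+\frac{s(b)-s(a)}{12}\,y^2\Big). \]
Since $\rho(L(a))$ has valuation $-3$, it follows that
\begin{equation}\label{eqn:five}
\rho(L(b))\equiv d\rho(L(a))\quad\Longleftrightarrow\quad s(a)=s(b)\ \text{ and }\ d=\frac{a_1a_2a_3}{b_1b_2b_3}\ \text{ in }\F_p.
\end{equation}
A Galois automorphism multiplies all weights by the same unit. So $U(L(a))=\{\pm1\}$ whenever $s(a)\neq0$.

Choose a prime $p\geq11$ with $p\equiv1\pmod{2k_0}$, and an element $c$ of order $k_0$ in $\F_p^\times/\{\pm1\}$. Put $t_1=2$ and choose $t_2\in\{3,4\}$ so that $t_3=c/(t_1t_2)$ is not $\pm1$. The conic
\[ \textstyle\sum_i(t_i^2-1)a_i^2=0 \]
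is smooth, so it has $p+1\geq12$ points in the projective plane over $\F_p$. At most six of them have a vanishing coordinate. At most four lie on the conic $s(a)=0$, which is a different conic because $t_1^2\neq t_2^2$. Let $a$ be one of the remaining points and put $b_i=t_ia_i$. Then $s(a)=s(b)\neq0$, and \eqref{eqn:five} holds with $d=c^{-1}$. Corollary \ref{cor:powers} gives the claim for $k\geq2$. It also holds for $k=1$, since homeomorphic manifolds have homeomorphic $(k_0+1)$-st powers.

(2) For $p=3$ the operation $\psi$ acts on $R$ by conjugation, so it is the identity on $A$. The equation $\kappa(L')u=\psi(u)\kappa(L)$ from the proof of Proposition \ref{prop:dictionary} shows that all lens spaces of dimension $2n-1$ have the same class $\kappa$. So the integers $d_i$ of Theorem \ref{thm:main} always exist. They are prime to $3$, and hence their product is $\pm1$ modulo $3$.
\end{proof}

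\begin{rem}
The lens space $L(7;1,1,2)$ is $L(7;2,2,4)$ with another polarisation. Comparing the latter with $L(7;1,1,1)$ in \eqref{eqn:five} gives $s=3$ on both sides and $d=4$, which has order $3$ modulo $\pm1$. This is the example in the abstract. Likewise $L(11;1,1,1)$ and $L(11;1,2,3)$ have $s=3$ and $d=2$. These two manifolds are homotopy equivalent, as every unit modulo $11$ is a cube, but their $k$-th powers are homeomorphic if and only if $5$ divides $k$.
\end{rem}

\small
\begin{thebibliography}{MM79}

\bibitem[AT65]{AT} S.~Araki and H.~Toda, \emph{Multiplicative structures in mod $q$ cohomology theories I, II}, Osaka J. Math. \textbf{2} (1965) and \textbf{3} (1966).

\bibitem[Ati67]{Atiyah} M.~F.~Atiyah, \emph{$K$-theory}, Benjamin, 1967.

\bibitem[Bak75]{Bak75} A.~Bak, \emph{Odd dimension surgery groups of odd torsion groups vanish}, Topology \textbf{14} (1975).

\bibitem[Bak77]{Bak77} A.~Bak, \emph{The involution on Whitehead torsion}, General Topology and Appl. \textbf{7} (1977).

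\bibitem[CF64]{CF} P.~E.~Conner and E.~E.~Floyd, \emph{Differentiable periodic maps}, Springer, 1964.

\bibitem[CM11]{CM} D.~Crowley and T.~Macko, \emph{The additivity of the $\rho$-invariant and periodicity in topological surgery}, Algebr. Geom. Topol. \textbf{11} (2011).

\bibitem[FT24]{FT} J.~Fowler and C.~Thatcher, \emph{Linear actions of $\Z/p\times\Z/p$ on $S^{2n-1}\times S^{2n-1}$}, Proc. Roy. Soc. Edinburgh Sect. A (2024).

\bibitem[Fox47]{Fox} R.~H.~Fox, \emph{On a problem of S.~Ulam concerning Cartesian products}, Fund. Math. \textbf{34} (1947).

\bibitem[HR69]{HR} P.~Hilton and J.~Roitberg, \emph{On principal $S^3$-bundles over spheres}, Ann. of Math. \textbf{90} (1969).

\bibitem[HM87]{HM} G.~Huck and W.~Metzler, \emph{\"Uber den Homotopietyp von Linsenraumprodukten}, Fund. Math. (1987).

\bibitem[Jam54]{James} I.~M.~James, \emph{On the iterated suspension}, Quart. J. Math. Oxford \textbf{5} (1954).

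\bibitem[KP72]{KP} D.~S.~Kahn and S.~B.~Priddy, \emph{Applications of the transfer to stable homotopy theory}, Bull. Amer. Math. Soc. \textbf{78} (1972).

\bibitem[KiS77]{KSieb} R.~C.~Kirby and L.~C.~Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, Princeton, 1977.

\bibitem[KS02]{KS02} S.~Kwasik and R.~Schultz, \emph{All $\Z_p$ lens spaces have diffeomorphic squares}, Topology \textbf{41} (2002).

\bibitem[KS04]{KS04} S.~Kwasik and R.~Schultz, \emph{Toral and exponential stabilization for homotopy spherical spaceforms}, Math. Proc. Cambridge Philos. Soc. \textbf{137} (2004).

\bibitem[MM79]{MM} I.~Madsen and R.~J.~Milgram, \emph{The classifying spaces for surgery and cobordism of manifolds}, Ann. of Math. Studies 92, Princeton, 1979.

\bibitem[Met69]{Metzler} W.~Metzler, \emph{Diffeomorphismen zwischen Produkten mit dreidimensionalen Linsenr\"aumen als Faktoren}, Dissertationes Math. \textbf{65} (1969).

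\bibitem[Mil66]{Milnor} J.~Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. \textbf{72} (1966).

\bibitem[Oli88]{Oliver} R.~Oliver, \emph{Whitehead groups of finite groups}, London Math. Soc. Lecture Note Series 132, Cambridge, 1988.

\bibitem[Ran92]{Ranicki} A.~A.~Ranicki, \emph{Algebraic $L$-theory and topological manifolds}, Cambridge Tracts in Math. 102, Cambridge, 1992.

\bibitem[Sul05]{Sullivan} D.~Sullivan, \emph{Geometric topology: localization, periodicity and Galois symmetry. The 1970 MIT notes}, Springer, 2005.

\bibitem[Ula33]{Ulam} S.~Ulam, \emph{Probl\`eme 56}, Fund. Math. \textbf{20} (1933).

\bibitem[Wal99]{Wall} C.~T.~C.~Wall, \emph{Surgery on compact manifolds}, second edition, Amer. Math. Soc., 1999.

\end{thebibliography}

\end{document}
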